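\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cont}{\mathcal{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\quot}[2]{#1\,{:}\,#2}
\newcommand{\CH}{{\rm(CH)}\ }
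\DeclareMathOperator{\coz}{coz}

\begin{document}

\title[Kernels and continuity ideals]
{A complete description of the kernels and continuity ideals of homomorphisms from $\C_0(\Omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Continuum Hypothesis, we characterize, for every locally
compact space $\Omega$, the continuity ideals and the kernels of
homomorphisms from $\C_0(\Omega)$ into Banach algebras. No countability
or cardinality hypothesis is imposed. On the way we prove, in ZFC, that
a normable quotient of $\C_0(\Omega)$ by a prime ideal has the
cardinality of the continuum.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Let $\Omega$ be a locally compact space, and let $\theta$ be a
homomorphism from $\C_0(\Omega)$ into a Banach algebra. The functions
$f\in\C_0(\Omega)$ for which $g\mapsto\theta(fg)$ is continuous form an
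ideal $\cont(\theta)$, called the \emph{continuity ideal} of $\theta$.
We say that $\theta$ is \emph{radical} if it maps into a radical Banach
algebra. Our aim is to determine which ideals occur as $\cont(\theta)$,
and which occur as $\ker\theta$.

The problem goes back to Kaplansky \cite{kaplansky1949}, who asked
whether $\theta$ must be continuous. Bade and Curtis \cite{badecurtis}
reduced the study of $\theta$ to that of finitely many radical
homomorphisms. Dales \cite{dales1979} and Esterle \cite{esterle1978}
then constructed discontinuous homomorphisms under the Continuum
Hypothesis (CH). Under CH, every non-modular prime ideal $P$ with
$\card{\C_0(\Omega)/P}=\fc$ is in fact the kernel of a radical
homomorphism; here $\fc=2^{\aleph_0}$. Pham \cite{pham2008} treated
intersections of pseudo-finite families of prime ideals, and showed that
a continuity ideal need not be a finite intersection of prime ideals. It
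need not even be a countable one \cite{phamuncountable}. These
developments are surveyed in \cite{esterle2012}.

The most general result known to us is the following theorem from
\cite{pham2010}. The terminology is recalled in \S\ref{preliminaries}.

\begin{theorem}[Pham]
\label{pham}
Let $\Omega$ be a locally compact space.
\begin{enumerate}
\item For each homomorphism $\theta$ from $\C_0(\Omega)$ into a Banach
algebra, the prime ideals of the form $\quot{\cont(\theta)}{f}$, where
$f\in\C_0(\Omega)$, make up a relatively compact family whose
intersection is $\cont(\theta)$.
\item \CH Let $\fP$ be a relatively compact family of non-modular prime
ideals in $\C_0(\Omega)$, with intersection $I$. Suppose that
\begin{itemize}
\item[(a)] every chain in the closure of $\fP$ is countable, and
\item[(b)] $\card{\C_0(\Omega)/I}=\fc$.
\end{itemize}
Then $I$ is the kernel of a radical homomorphism.\qed
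\end{enumerate}
\end{theorem}

Part (i) is \cite[Corollary 4.12]{pham2010}. Part (ii) and its analogue
for continuity ideals are \cite[Theorems 6.6 and 6.7]{pham2010}. They
are stated there for countable intersections of prime ideals, and the
weaker hypothesis (a) comes from the remark that follows them.

Conditions (a) and (b) separate the two parts of Theorem \ref{pham}. We
shall close this gap by proving the following (see
\S\ref{main_results}).

\begin{quote}
\emph{Assume CH. An ideal of $\C_0(\Omega)$ is a continuity ideal if and
only if it is the intersection of a relatively compact family of
non-maximal prime ideals $P$, each satisfying
$\card{\C_0(\Omega)/P}=\fc$. The kernels of radical homomorphisms are
characterized in the same way, with ``non-modular'' in place of
``non-maximal''.}
\end{quote}

The kernels of arbitrary homomorphisms are then determined in
\S\ref{consequences}.

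The proof has three parts, of which the first two are in ZFC. In
\S\ref{chains} we show that, once the redundant members of $\fP$ are
discarded, every chain in its closure is \emph{finite}. Thus (a) can
always be arranged. In \S\ref{cardinality} we show that
$\card{\C_0(\Omega)/P}=\fc$ whenever $P$ is prime and $\C_0(\Omega)/P$
is normable. Thus the cardinality hypothesis in the theorem of Dales and
Esterle is necessary. The normability of large quotients of this kind
was studied by Dales and Woodin \cite{daleswoodin1996}, and as far as we
know it has remained open whether one of cardinality greater than $\fc$
can be normable. Finally, in \S\ref{main_results} we give a construction
which needs a cardinality bound only for each prime ideal separately,
instead of (b).

\begin{remark}
CH cannot simply be omitted from the existence statements. By a theorem
of Solovay and Woodin, it is relatively consistent with ZFC that every
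homomorphism from $\C_0(\Omega)$ is continuous; see
\cite{daleswoodin1987}.
\end{remark}

\section{Preliminary notions and notation}
\label{preliminaries}

Algebras are over $\CC$, and an algebra is \emph{normable} if it admits
a submultiplicative norm. Topological spaces are Hausdorff. Statements
that use CH are marked as such.

For an ideal $I$ in a commutative algebra $A$ and $a\in A$, set
$\quot{I}{a}=\set{b\in A:\ ab\in I}$. Prime ideals are proper, and the
intersection of the empty family of ideals is $A$.

We use three notions from \cite{pham2008,pham2010}. A sequence $(P_n)$
of prime ideals is \emph{pseudo-finite} if each element of
$\bigcup_nP_n$ lies in all but finitely many $P_n$. A family $\fP$ of
prime ideals is \emph{relatively compact} if each sequence in $\fP$ has
a pseudo-finite subsequence. The \emph{closure} of $\fP$ consists of the
ideals that are unions of countably many members of $\fP$. In a unital
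algebra these ideals are prime. The union of a pseudo-finite sequence in
$\fP$ is an ideal, and so it belongs to the closure.

Besides Theorem \ref{pham}(i), we need two results on Banach algebras.
The first is part of the theory of Bade and Curtis; see
\cite{badecurtis}, \cite{dales2000}, or \cite[Theorem 1.1]{pham2010}.

\begin{theorem}
\label{bade_curtis}
Let $\theta$ be a homomorphism from $\C_0(\Omega)$ into a Banach algebra
$B$. Then some continuous homomorphism $\mu:\C_0(\Omega)\to B$ agrees
with $\theta$ on $\cont(\theta)$. If $\theta$ is radical, then
$\cont(\theta)=\ker\theta$.\qed
\end{theorem}

The second is due to Esterle \cite{esterle1979}; see also
\cite[\S5.7]{dales2000}.

\begin{theorem}
\label{esterle}
\CH Every non-unital commutative algebra of cardinality $\fc$ that is an
integral domain embeds into a commutative radical Banach algebra.\qed
\end{theorem}

\emph{Throughout, $K$ denotes a compact space.} For $p\in K$, set
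$M_p=\set{f\in\C(K):\ f(p)=0}$. For $f\in\C(K)$, set
$\coz f=\set{x\in K:\ f(x)\neq0}$. A prime ideal $P$ in $\C(K)$ has the
following standard properties; see \cite{dales2000,gillmanjerison}.
\begin{itemize}
\item[(P1)] $P\subset M_p$ for exactly one $p\in K$, called the
\emph{support point} of $P$, and $P$ contains every function that
vanishes near $p$.
\item[(P2)] If $|f|\le|g|$ and $g\in P$, then $f\in P$.
\item[(P3)] The prime ideals containing $P$ form a chain.
\end{itemize}
The terms of a pseudo-finite sequence lie in a common proper ideal, and
so they have the same support point. Hence a relatively compact family
in $\C(K)$ has only finitely many support points.

To pass from $A=\C_0(\Omega)$ to a unital algebra, take
$K=\Omega\cup\set{\infty}$, the one-point compactification, so that
$A=M_\infty$. The maximal ideals of $A$ are the ideals $A\cap M_p$
$(p\in\Omega)$. For a prime ideal $P$ in $A$, set
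\[
P^\flat=\set{f\in\C(K):\ fA\subset P}.
\]
For any fixed $a\in A\setminus P$, we have $f\in P^\flat$ if and only if
$fa\in P$. So $P^\flat$ is prime and $P^\flat\cap A=P$. If $P$ is
non-modular, then $P^\flat=P$, and $\C(K)/P^\flat$ is $A/P$ with an
identity adjoined. If $P$ is modular, then $P^\flat$ is supported at a
point of $\Omega$, and $\C(K)/P^\flat\cong A/P$.

Given countably many prime ideals $P_n$ in $A$, choose
$a_n\in A\setminus P_n$ with $0\le a_n\le2^{-n}$. By (P2), the function
$a=\sum_na_n$ lies in no $P_n$. Using this $a$ for all $n$, we see that
$P\mapsto P^\flat$ preserves pseudo-finiteness, relative compactness,
and countable unions.

For a prime ideal $P$ in $\C(K)$, let $\W_P$ be the collection of
subsets of $K$ that contain $\coz h$ for some $h\in\C(K)\setminus P$.

\begin{lemma}
\label{filter}
Let $P$ be a prime ideal in $\C(K)$ with support point $p$.
\begin{enumerate}
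\item $\W_P$ is a filter converging to $p$, and $\W_Q\subset\W_P$ for
each prime ideal $Q\supset P$. Two functions in $\C(K)$ that agree on a
member of $\W_P$ are congruent modulo $P$.
\item If $a\in P$ and $b\in\C(K)\setminus P$ are non-negative and
$\varepsilon>0$, then $\set{a<\varepsilon b}\in\W_P$.
\item Let $r\in\C(K)\setminus P$, let $u:\coz r\to\RR$ be continuous,
and let $\alpha<\beta$. Then $\set{u>\alpha}$ or $\set{u<\beta}$ belongs
to $\W_P$. If $u$ is bounded, then it has a limit along $\W_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is immediate from the primeness of $P$ and (P1).

(ii) Since $\varepsilon b\le a+(\varepsilon b-a)^+$, property (P2) shows
that $(\varepsilon b-a)^+\notin P$.

(iii) Let $\varphi:\RR\to[0,1]$ be continuous, equal to $0$ on
$(-\infty,\alpha]$ and to $1$ on $[\beta,\infty)$. Extended by zero, the
functions $r\varphi(u)$ and $r(1-\varphi(u))$ are continuous on $K$.
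Their sum is $r$, so one of them is not in $P$. This proves the first
assertion. It follows that a bounded $u$ converges to
$\sup\set{\alpha:\ \set{u>\alpha}\in\W_P}$.
\end{proof}

\section{Chains in the closure of a relatively compact family}
\label{chains}

The next theorem is what allows us to remove the countability
hypothesis. It is reminiscent of Zelenyuk's theorem \cite{zelenyuk} that
increasing sequences of principal left ideals in $\beta\mathbb{Z}$ are
finite, although we shall not use that result.

\begin{theorem}
\label{no_chain}
There is no sequence $Q_0\subsetneq Q_1\subsetneq Q_2\subsetneq\cdots$
of prime ideals in $\C(K)$ such that, for each $n\ge1$, the ideal $Q_n$
is the union of countably many prime ideals none of which contains
$Q_{n-1}$.
\end{theorem}

\begin{proof}
Suppose that $(Q_n)$ is such a sequence, and let $p$ be the common
support point. For $n\ge1$, write $Q_n=\bigcup_{m=1}^\infty P_{n,m}$,
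where each $P_{n,m}$ is prime and does not contain $Q_{n-1}$. By (P2),
we can choose
\[
f_{n,m}\in Q_{n-1}\setminus P_{n,m}
\quad\textrm{and}\quad
a_n\in Q_n\setminus Q_{n-1},
\]
all with values in $[0,1]$. Set
\[
h_n=\sum_{k=1}^n2^{-k}a_k,\qquad
h=\sum_{k=1}^\infty2^{-k}a_k,\qquad
U_n=\coz h_n.
\]
Then $h_n\in Q_n\setminus Q_{n-1}$, $h(p)=0$, and
$U_1\subset U_2\subset\cdots\subset\coz h$. For a continuous function
$t:U_n\to[0,1]$, denote by $\ell(t)$ its limit along $\W_{Q_0}$. This
exists by Lemma \ref{filter}(iii).

We first construct operations that detect whether $\ell(t)=0$. Fix
$n\ge1$, and let $t:U_{n+1}\to[0,1]$ be continuous. The function
$w_m=h_{n+1}(1-mt)^+$, extended by zero, is continuous on $K$. Set
\[
g=\sum_{m=1}^\infty2^{-m}f_{n,m}w_m\in\C(K),
\qquad
\Delta_n(t)=\frac{g}{g+h_n}\quad\textrm{on}\ U_n.
\]
Then $\Delta_n(t):U_n\to[0,1]$ is continuous, and its value at $x$
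depends only on $x$ and $t(x)$.

\emph{Claim: $\ell(\Delta_n(t))=1$ if $\ell(t)=0$, and
$\ell(\Delta_n(t))=0$ if $\ell(t)>0$.}

Suppose that $\ell(t)=0$. Since $h_{n+1}\notin Q_n$, the function $t$
has a limit along $\W_{Q_n}$. This limit is $0$, because
$\W_{Q_n}\subset\W_{Q_0}$. So, for each $m$, we have $w_m>h_{n+1}/2$ on
a member of $\W_{Q_n}$. By Lemma \ref{filter}(ii), it follows that
$w_m\notin Q_n$. Hence $f_{n,m}w_m\notin P_{n,m}$, and so
$g\notin P_{n,m}$ by (P2). As this holds for every $m$, we have
$g\notin Q_n$. On the other hand $h_n\in Q_n$. Thus
$\set{h_n<\varepsilon g}\in\W_{Q_n}\subset\W_{Q_0}$ for each
$\varepsilon>0$, and $\ell(\Delta_n(t))=1$.

Suppose that $\ell(t)>0$. Then there is $m_0$ such that $t>1/m_0$ on a
member of $\W_{Q_0}$. On this set $g\le a$, where
$a=\sum_{m\le m_0}f_{n,m}\in Q_{n-1}$. Since $h_n\notin Q_{n-1}$, we
have $\set{a<\varepsilon h_n}\in\W_{Q_{n-1}}\subset\W_{Q_0}$ for each
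$\varepsilon>0$. Thus $\ell(\Delta_n(t))=0$, and the claim is proved.

Next, we find continuous functions $t_n:U_n\to[0,1]$ such that
\begin{equation}
\label{recursion}
t_n=(1-nh)^+\max\set{\tfrac12t_{n+1},\,\Delta_n(t_{n+1})}
\quad\textrm{on}\ U_n\qquad(n\ge1).
\end{equation}
For each $N$, set $t^N_N=0$, and use \eqref{recursion} to define
$t^N_{N-1},\ldots,t^N_1$ in turn. Let $V_N=\set{h>1/N}$. The factor
$(1-Nh)^+$ vanishes on $V_N$, so $t^{N'}_N=0$ on $U_N\cap V_N$ whenever
$N'\ge N$. Consequently,
\[
t_n^{N'}=t_n^N\quad\textrm{on}\ U_n\cap V_N\qquad(n\le N\le N').
\]
The open sets $V_N$ increase and cover $U_n$. So $t_n=\lim_Nt_n^N$
exists and is continuous on $U_n$, and \eqref{recursion} holds.

Set $\ell_n=\ell(t_n)\in[0,1]$. Since $h(p)=0$, the factor $(1-nh)^+$
tends to $1$ along $\W_{Q_0}$. By the claim and \eqref{recursion},
\[
\ell_n=1\quad\textrm{if}\ \ell_{n+1}=0,
\qquad\qquad
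\ell_n=\tfrac12\ell_{n+1}\quad\textrm{if}\ \ell_{n+1}>0.
\]
In both cases $\ell_n>0$, and so the second case occurs for every $n$.
But then $0<\ell_1=2^{-n}\ell_{n+1}\le2^{-n}$ for every $n$, which is
impossible.
\end{proof}

\begin{corollary}
\label{finite_chains}
Let $\fP$ be a relatively compact family of prime ideals in $\C(K)$ or
in $\C_0(\Omega)$, and let $\fP_0$ be the set of its minimal members.
Then $\bigcap\fP_0=\bigcap\fP$, and every chain in the closure of
$\fP_0$ is finite.
\end{corollary}

\begin{proof}
By passing from $P$ to $P^\flat$, we may work in $\C(K)$.

The closure of $\fP$ contains no sequence
$Q_1\supsetneq Q_2\supsetneq\cdots$ (cf.\ \cite[Lemma 5.2]{pham2010}).
Otherwise, pick $a_n\in Q_n\setminus Q_{n+1}$ and $P_n\in\fP$ with
$a_n\in P_n\subset Q_n$. Then $a_n\notin P_m$ for $m>n$, and so $(P_n)$
has no pseudo-finite subsequence. In particular, each member of $\fP$
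contains a member of $\fP_0$, which gives the first assertion.

It also follows that an infinite chain in the closure of $\fP_0$ would
contain a sequence $Q_{-1}\subsetneq Q_0\subsetneq Q_1\subsetneq\cdots$.
Here $Q_0$ properly contains a member of $\fP_0$, and so no member of
$\fP_0$ contains $Q_0$. Each $Q_n$ is a countable union of members of
$\fP_0$, and this contradicts Theorem \ref{no_chain}.
\end{proof}

\begin{remark}
The examples in \cite[\S7]{pham2010} show that these chains can have
arbitrarily large finite length. Also, the passage to $\fP_0$ is
essential. A well-ordered increasing chain of prime ideals is relatively
compact, and $\C_0(\RR)$ has uncountable chains of this kind
\cite{phamuncountable}.
\end{remark}

\section{The cardinality of normable quotients}
\label{cardinality}

\emph{In this section, $D$ is a unital commutative normed algebra which
is an integral domain and has a unique maximal ideal $\fm$.} The
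completion of $D$ has a character, and so $D=\CC1\oplus\fm$. For
$x\in\fm$ and $\lambda\neq0$, the element $\lambda-x$ is invertible.
Hence
\[
\norm{x^n}^{1/n}\to0\qquad(x\in\fm).
\]
For $x\in D$, set $\sigma(x)=(\norm{x^n})_{n\ge1}$. The map $\sigma$
takes at most $\fc$ values, and
\begin{equation}
\label{sigma}
\sigma(y)\neq\sigma(x)\quad\textrm{whenever}\quad
x\neq0\ \textrm{and}\ y\in x\fm.
\end{equation}
Comparing elements through the norms of their powers is a familiar
device; see \cite{daleswoodin1987,daleswoodin1996}. We shall combine it
with a partition argument. Quotients $y/x$ are taken in the field of
fractions of $D$.

\begin{lemma}
\label{no_bounded}
There is no family $(x_\alpha:\ \alpha<\omega_1)$ of non-zero elements
of $D$ such that $x_\beta/x_\alpha\in\fm$ whenever $\alpha<\beta$, and
such that $\sup_{\beta>\alpha}\norm{x_\beta/x_\alpha}<\infty$ for each
$\alpha$.
\end{lemma}

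\begin{proof}
Suppose that there is such a family. After passing to an uncountable
subfamily and re-indexing, we have a constant $C$ with
$\norm{x_\beta/x_\alpha}\le C$ for all $\alpha<\beta$. Set
$F_\alpha(n)=\norm{x_\alpha^n}^{1/n}>0$. Then
$F_\beta(n)\le CF_\alpha(n)$ for $\alpha<\beta$. Choose
$\delta<\omega_1$ such that
$\inf_{\alpha<\delta}F_\alpha(n)=\inf_{\alpha<\omega_1}F_\alpha(n)$ for
every $n$. Then
\[
F_\delta(n)\le C\inf_{\alpha<\delta}F_\alpha(n)\le CF_{\delta+1}(n)
\le CF_\delta(n)\,\norm{(x_{\delta+1}/x_\delta)^n}^{1/n}.
\]
Dividing by $F_\delta(n)$ and letting $n\to\infty$, we obtain $1\le0$.
\end{proof}

\begin{proposition}
\label{counting}
Let $E$ be an additive subgroup of $D$. Suppose that $E\setminus\set{0}$
can be partitioned into at most $\fc$ classes in such a way that
$y/x\in1+\fm$ whenever $x$ and $y$ are in the same class. Then
$\card{E}\le\fc$.
\end{proposition}

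\begin{proof}
Suppose that $\card{E}>\fc$. Choose a representative of each class, and
write $\rho(x)$ for the representative of the class of $x$. For distinct
$z,y\in E$, set
\[
\gamma(z,y)=\left(\rho(y-z),\ \left\|\frac{y-z}{\rho(y-z)}\right\|\right).
\]
The map $\gamma$ takes at most $\fc$ values.

We now use the standard argument of Erd\H{o}s and Rado \cite{erdosrado}.
For a countable set $Y\subset E$, each $y\in E\setminus Y$ determines a
function $\gamma(\cdot,y)$ on $Y$, and there are at most
$\fc^{\aleph_0}=\fc$ such functions. By closing off in $\omega_1$ steps,
we obtain $N\subset E$ with $\card{N}\le\fc$ such that, for every
countable $Y\subset N$, each of these functions is determined by some
element of $N\setminus Y$. Fix $y\in E\setminus N$. We can then choose,
by recursion, distinct elements $y_\beta\in N$ $(\beta<\omega_1)$ such
that
\[
\gamma(y_\alpha,y_\beta)=\gamma(y_\alpha,y)\qquad(\alpha<\beta<\omega_1).
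\]

Write $\gamma(y_\alpha,y)=(r_\alpha,C_\alpha)$, and set
$x_\alpha=y_{\alpha+1}-y_\alpha\neq0$. For $\beta>\alpha$, the element
$(y_\beta-y_\alpha)/r_\alpha$ lies in $1+\fm$ and has norm $C_\alpha$.
Therefore
\[
\frac{x_\beta}{r_\alpha}
=\frac{y_{\beta+1}-y_\alpha}{r_\alpha}-\frac{y_\beta-y_\alpha}{r_\alpha}
\]
lies in $\fm$ and has norm at most $2C_\alpha$. Also
$r_\alpha/x_\alpha\in1+\fm$. So $x_\beta/x_\alpha\in\fm$ and
$\norm{x_\beta/x_\alpha}\le2C_\alpha\norm{r_\alpha/x_\alpha}$ for all
$\beta>\alpha$. This contradicts Lemma \ref{no_bounded}.
\end{proof}

A \emph{valuation algebra} is a unital commutative algebra which is an
integral domain and in which, of any two elements, one divides the
other. For these algebras the proposition applies at once.

\begin{corollary}
\label{valuation}
Every normable valuation algebra has cardinality $\fc$.
\end{corollary}

\begin{proof}
Such an algebra $D$ has a unique maximal ideal $\fm$. For each value of
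$\sigma$ on $D\setminus\set{0}$, fix an element $r$ having that value.
If $\sigma(x)=\sigma(r)$, then $x/r$ is a unit of $D$, by \eqref{sigma}.
Classify $x$ by $\sigma(x)$ and the residue of $x/r$ in $D/\fm=\CC$, and
apply Proposition \ref{counting} with $E=D$.
\end{proof}

The algebra $\C(K)/P$ need not be a valuation algebra, since a bounded
quotient of continuous functions need not extend continuously. We get
round this by raising such quotients to a large variable power.

\begin{theorem}
\label{normable}
Let $P$ be a prime ideal in $A$, where $A=\C(K)$ or $A=\C_0(\Omega)$. If
$A/P$ is normable, then $\card{A/P}=\fc$.
\end{theorem}

\begin{proof}
By passing to $P^\flat$, we may suppose that $A=\C(K)$. Let $p$ be the
support point of $P$. Fix an algebra norm on $D=\C(K)/P$, whose unique
maximal ideal is $\fm=M_p/P$. We write $\sigma(f)$ for $\sigma(f+P)$,
and we use ``a.e.'' to mean ``on a member of $\W_P$''.

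Let $E$ be the image in $D$ of the real-valued functions in $M_p$. Since
$D=\CC1+E+\mathrm{i}E$, it is enough to show that $\card{E}\le\fc$. Set
\[
S=\set{f\in M_p\setminus P:\ 0\le f\le1/e}.
\]
For real-valued $f$, one of $f^+$ and $f^-$ is in $P$. By this and (P1),
each non-zero element of $E$ has the form $\pm f+P$ with $f\in S$.

For each value of $\sigma$ on $S$, choose one function $r\in S$ having
that value. \emph{Fix such an $r$.} Set $U=\coz r$, and set
$L=-\log r\ge1$ on $U$. We shall repeatedly use the following
observation. A continuous function on $U$ that is dominated by
$\varphi(L)$, where $\varphi(s)\to0$ as $s\to\infty$, extends by zero to
an element of $M_p$.

\emph{Claim: Let $f,g\in\C(K)\setminus P$ be non-negative, with $g>0$ on
$U$ and $\sigma(f)=\sigma(g)$. Then $|\log f-\log g|<2L^{1/3}$ a.e.}

Consider $u=L^{-1/3}(\log f-\log g)$ on $\coz(fr)$. By Lemma
\ref{filter}(iii), it suffices to exclude the two possibilities that
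$u<-1$ a.e.\ and that $u>1$ a.e. Set $k=\exp(-L^{1/3})$. By the
observation, the functions
\[
v_1=\frac{kf}{\max\set{f,kg}}\quad\textrm{and}\quad
v_2=\frac{kg}{\max\set{g,kf}}
\]
on $U$ extend to elements of $M_p$. If $u<-1$ a.e., then $f=gv_1$ a.e.
If $u>1$ a.e., then $g=fv_2$ a.e. By Lemma \ref{filter}(i), each of
these contradicts \eqref{sigma}. So the claim holds.

Let $f\in S$ satisfy $\sigma(f)=\sigma(r)$. Define $s_f$ on $U$ by
truncating $\log(f/r)\in[-\infty,\infty)$ to the interval
$[-2L^{1/3},2L^{1/3}]$. Then $s_f$ is continuous, and the claim shows
that $f=r\exp(s_f)$ a.e. The two functions $r\exp(\pm L^{1/2}s_f)$ are
dominated by $\exp(-L+2L^{5/6})$, and so they extend to elements of
$M_p$. Their product is $r^2\notin P$. Therefore
\[
f^*=r\exp(L^{1/2}s_f)
\]
belongs to $M_p\setminus P$. It is positive on $U$.

Now suppose that $f,g\in S$ satisfy $\sigma(f)=\sigma(g)=\sigma(r)$ and
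$\sigma(f^*)=\sigma(g^*)$. The claim, applied to $f^*$ and $g^*$, gives
\[
|s_g-s_f|<2L^{-1/6}\quad\textrm{a.e.}
\]
Let $s$ be the truncation of $s_g-s_f$ to $[-2L^{-1/6},2L^{-1/6}]$. Then
$s$ extends to an element of $M_p$, and $g=f\exp(s)$ a.e. Hence
$g+P\in(f+P)(1+\fm)$.

Finally, for each non-zero $x\in E$, choose a representation
$x=\pm f+P$ with $f\in S$, and classify $x$ by the sign, by $\sigma(f)$,
and by $\sigma(f^*)$. There are at most $\fc$ classes, and we have just
verified the hypothesis of Proposition \ref{counting}. Thus
$\card{E}\le\fc$.
\end{proof}

\section{The main results}
\label{main_results}

We follow the strategy of \cite{pham2008} and
\cite[Proposition 6.2]{pham2010}: the quotients by the prime ideals are
embedded into one integral domain in such a way that each function has
only finitely many images. Corollary \ref{finite_chains} allows us to
construct the embeddings from the top downwards, and to control the size
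of the integral domain whatever the size of the family.

We begin with a lemma on valued fields. Its proof is a variant of
Kaplansky's embedding argument \cite{kaplansky1942}. For the standard
facts on valuations that it uses, see \cite{englerprestel}.

\begin{lemma}
\label{extension}
\CH Let $k$ be an algebraically closed field of cardinality $\fc$. Then
there are an algebraically closed field $k'\supset k$ of cardinality
$\fc$ and a non-zero $k$-subalgebra $\fn$ of $k'$, with
$\fn\cap k=\set{0}$, which have the following property.

Let $D$ be a unital integral domain with $\card{D}\le\fc$, let $D_0$ be
a unital subring, and let $\pi:D\to k$ be a unital ring homomorphism.
Suppose that $\pi$ is injective on $D_0$ and that $\pi(D)$ is algebraic
over $\pi(D_0)$. Then there is an injective ring homomorphism
$\theta:D\to k'$ such that $\theta=\pi$ on $D_0$ and
$\theta(d)-\pi(d)\in\fn$ $(d\in D)$.
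\end{lemma}

\begin{proof}
Extend the $X$-adic valuation of $k(X)$ to an algebraic closure, and let
$(k',v)$ be an ultrapower of the resulting valued field by a free
ultrafilter on $\NN$. Then $k'$ is algebraically closed,
$\card{k'}=\fc$, and $v$ is trivial on $k$. Moreover, $(k',v)$ is
$\aleph_1$-saturated, and its value group is non-zero and divisible. Set
$\fn=\set{x\in k':\ v(x)>0}$.

Let $D$, $D_0$, and $\pi$ be given. Let $F$ be an algebraic closure of
the field of fractions of $D$. Denote by $E_0$ the subfield of $F$ of
elements algebraic over $D_0$, and by $\bar k$ the subfield of $k$ of
elements algebraic over $\pi(D_0)$. By Chevalley's theorem, $\pi$
extends to a homomorphism $\pi:V\to\bar k$, where $V$ is a valuation
ring of $F$ with maximal ideal $\ker\pi$. Denote the corresponding
valuation by $w$.

The non-zero elements of $D_0$ are units of $V$, and $V$ is integrally
closed, so $E_0\subset V$. The field $\pi(E_0)$ is algebraically closed
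and contains $\pi(D_0)$, so it equals $\bar k$. Thus $w$ is trivial on
$E_0$, and each element of $V$ is congruent modulo $\ker\pi$ to an
element of $E_0$.

It is enough to extend $\pi|E_0$ to an embedding of valued fields
$\theta:(F,w)\to(k',v)$. Indeed, we then have $\theta=\pi$ on
$D_0\subset E_0$. Also, given $d\in D$, we can choose $e\in E_0$ with
$\pi(e)=\pi(d)$, and then $\theta(d)-\pi(d)=\theta(d-e)\in\fn$.

By CH, $\card{F}\le\aleph_1$. By transfinite recursion, it therefore
suffices to carry out the following step. We are given an embedding of
an algebraically closed field $E$, with $E_0\subset E\subset F$ and of
countable transcendence degree over $E_0$, and an element
$x\in F\setminus E$. We must extend the embedding to the algebraic
closure of $E(x)$. Identify $E$ with its image. Its value group $\Gamma$
is divisible. It is also countable, because its rational rank is at most
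the transcendence degree of $E$ over $E_0$.

\emph{Case 1: $w(x-e)\notin\Gamma$ for some $e\in E$.} We may suppose
that $e=0$. By saturation, there is $x'\in k'\setminus\set{0}$ such that
$v(x')\notin\Gamma$ and $v(x')$ determines the same cut in $\Gamma$ as
$w(x)$. The non-zero terms of a polynomial in $x$ over $E$ have distinct
values, and the same is true for $x'$. Since $\Gamma$ is divisible, it
follows that $x\mapsto x'$ defines an embedding of the valued field
$E(x)$.

\emph{Case 2: $w(x-e)\in\Gamma$ for every $e\in E$.} These values have
no maximum. For, if $w(x-e)=w(d)$ with $d\in E$, then $(x-e)/d$ is
congruent to some $e'\in E_0$, and so $w(x-e-de')>w(x-e)$. Choose
$e_n\in E$ such that the sequence $(w(x-e_n))$ is strictly increasing
and cofinal among these values. The conditions
\[
v(x'-e_n)=w(x-e_n)\qquad(n\in\NN)
\]
are finitely satisfiable, since $x'=e_N$ satisfies those with $n<N$. So
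they have a solution $x'\in k'$. Given $e\in E$, choose $n$ with
$w(x-e_n)>w(x-e)$. Then
\[
v(x'-e)=w(e_n-e)=w(x-e).
\]
In particular, $x'\notin E$. Polynomials over $E$ split into linear
factors, so again $x\mapsto x'$ defines an embedding of the valued field
$E(x)$.

In both cases the embedding extends to the algebraic closure of $E(x)$,
because $k'$ is algebraically closed and any two extensions of a
valuation to an algebraic closure are conjugate.
\end{proof}

\begin{proposition}
\label{finite_range}
\CH Let $p\in K$, and let $\fP$ be a non-empty relatively compact family
of pairwise incomparable prime ideals in $\C(K)$, all supported at $p$.
Suppose that $\card{\C(K)/P}=\fc$ for each $P\in\fP$. Then there are a
non-unital commutative algebra $\D$ of cardinality $\fc$ which is an
integral domain, and homomorphisms $\theta_P:M_p\to\D$ $(P\in\fP)$, such
that:
\begin{itemize}
\item[(a)] $\ker\theta_P=P$ for each $P\in\fP$;
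\item[(b)] for each $f\in M_p$, the set $\set{\theta_P(f):\ P\in\fP}$ is
finite.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\fQ$ be the closure of $\fP$ together with $M_p$. Then
$\card{\C(K)/Q}=\fc$ for each $Q\in\fQ$. By (P3) and Corollary
\ref{finite_chains}, the members of $\fQ$ that properly contain a given
$Q\in\fQ$ form a finite chain. We call their number the \emph{depth} of
$Q$. If $Q\neq M_p$, we denote the smallest of them by $Q^+$, and we say
that $Q$ is a \emph{child} of $Q^+$. Distinct children of an ideal are
incomparable, and each member of $\fQ$ properly contained in $Q$ is
contained in a child of $Q$.

\emph{Claim: Let $Q\in\fQ$ and $a\in Q$. Then only finitely many
children of $Q$ contain an ideal $P\in\fP$ with $a\notin P$.}

Otherwise, there are distinct children $R_i$ of $Q$ and ideals
$P_i\in\fP$ with $P_i\subset R_i$ and $a\notin P_i$ $(i\in\NN)$. We may
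suppose that $(P_i)$ is pseudo-finite. Its union belongs to $\fQ$, is
contained in $Q$, and omits $a$. So this union is contained in a child
$R$ of $Q$. Both $R$ and $R_i$ contain $P_i$, and hence $R_i=R$ for
every $i$, by (P3). This contradiction proves the claim.

Set $k_0=\CC$. For $n\ge1$, let $k_n$ and $\fn_n$ be the field and the
subalgebra obtained by applying Lemma \ref{extension} to $k_{n-1}$. In
the field $\bigcup_nk_n$, set
\[
\D=\fn_1+\fn_2+\cdots\qquad\textrm{(finite sums)}.
\]
Since $\fn_i\fn_j\subset\fn_j$ for $i\le j$, this is a subalgebra, and
it has cardinality $\fc$. If $x_i\in\fn_i$ $(1\le i\le j)$ and
$x_j\neq0$, then $x_1+\cdots+x_j\notin k_{j-1}$. Hence $1\notin\D$, and
so $\D$ is a non-unital integral domain.

By induction on the depth $n$ of $Q\in\fQ$, we shall define a set
$T_Q\subset\C(K)$ and a unital homomorphism $\theta_Q:\C(K)\to k_n$ with
kernel $Q$. The set $T_Q$ will be maximal among the subsets of $\C(K)$
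that are algebraically independent over $\CC$ modulo $Q$.

For $Q=M_p$, set $T_Q=\emptyset$ and $\theta_Q(f)=f(p)$. Now let $Q$
have depth $n\ge1$. The set $T_{Q^+}$ is algebraically independent
modulo $Q$, and we extend it to a maximal such set $T_Q$. Let
$D=\C(K)/Q$, let $D_0$ be the image in $D$ of the unital algebra
$\CC[T_{Q^+}]$, and let $\pi:D\to k_{n-1}$ be induced by $\theta_{Q^+}$.
The hypotheses of Lemma \ref{extension} hold by the choice of $T_{Q^+}$.
We obtain a ring homomorphism $\theta_Q:\C(K)\to k_n$ with kernel $Q$
such that
\[
\theta_Q=\theta_{Q^+}\ \textrm{on}\ \CC[T_{Q^+}],
\qquad
\theta_Q(f)-\theta_{Q^+}(f)\in\fn_n\quad(f\in\C(K)).
\]
In particular, $\theta_Q$ is $\CC$-linear. This completes the
definition. By induction, $\theta_Q(M_p)\subset\D$ for each $Q\in\fQ$,
and
\begin{equation}
\label{agree}
\theta_P=\theta_Q\ \textrm{on}\ \CC[T_Q]
\qquad(P,Q\in\fQ,\ P\subset Q).
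\end{equation}
The restrictions of the maps $\theta_P$ to $M_p$ satisfy (a).

To prove (b), fix $f\in M_p$. Say that $Q\in\fQ$ is \emph{bad} if the
set $\set{\theta_P(f):\ P\in\fP,\ P\subset Q}$ is infinite. Suppose that
$Q$ is bad. By the maximality of $T_Q$, there are
$b_0,\ldots,b_d\in\CC[T_Q]$, not all in $Q$, such that
\[
a=b_0+b_1f+\cdots+b_df^d\in Q.
\]
If $P\in\fP$ and $a\in P\subset Q$, then \eqref{agree} shows that
$\theta_P(f)$ is a root of the non-zero polynomial
$\sum_j\theta_Q(b_j)X^j$, which does not depend on $P$. So these ideals
$P$ contribute only finitely many values. By the claim, the remaining
ideals $P\subset Q$ lie in finitely many children of $Q$. Hence $Q$ has
a bad child.

If $M_p$ were bad, we would thus obtain an infinite chain in $\fQ$. So
$M_p$ is not bad, and this is (b).
\end{proof}

\begin{corollary}
\label{one_point}
\CH Let $\fP$ be a non-empty relatively compact family of prime ideals
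in $\C(K)$, all supported at $p$, such that $\card{\C(K)/P}=\fc$
$(P\in\fP)$. Then there is a radical homomorphism from $M_p$ with kernel
$\bigcap\fP$.
\end{corollary}

\begin{proof}
By Corollary \ref{finite_chains}, we may replace $\fP$ by the set of its
minimal members. Take $\D$ and $(\theta_P)$ from Proposition
\ref{finite_range}. By Theorem \ref{esterle}, there is an embedding
$\psi$ of $\D$ into a commutative radical Banach algebra $R$. Set
\[
\theta(f)=\big(\psi(\theta_P(f)):\ P\in\fP\big)\qquad(f\in M_p).
\]
Each $\theta(f)$ has only finitely many distinct coordinates, so it is a
quasi-nilpotent element of the Banach algebra $\ell^\infty(\fP,R)$ of
bounded families in $R$. Hence the closure of $\theta(M_p)$ is a
commutative radical Banach algebra. Clearly $\ker\theta=\bigcap\fP$.
\end{proof}

We can now prove the two main theorems. In each of them, part (i) is a
theorem of ZFC, and part (ii) is its exact converse.

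\begin{theorem}
\label{main_continuity}
Let $\Omega$ be a locally compact space.
\begin{enumerate}
\item The continuity ideal of each homomorphism from $\C_0(\Omega)$ into
a Banach algebra is the intersection of a relatively compact family
$\fP$ of non-maximal prime ideals such that
\[
\card{\C_0(\Omega)/P}=\fc\qquad(P\in\fP).
\]
\item \CH Conversely, the intersection of any such family is the
continuity ideal of a homomorphism from $\C_0(\Omega)$ into a Banach
algebra. The homomorphism can be chosen so that this intersection is
also its kernel.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $A=\C_0(\Omega)$.

(i) Let $\theta:A\to B$ be a homomorphism. We may suppose that
$\theta(A)$ is dense in $B$, so that $B$ is commutative. Let $\fP$ be
the family given by Theorem \ref{pham}(i), and let
$P=\quot{\cont(\theta)}{f}\in\fP$.

Denote by $\fS$ the separating space of $\theta$, that is, the set of
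limits of convergent sequences $(\theta(a_n))$ with $a_n\to0$. For
$b\in B$, the map $a\mapsto b\theta(a)$ is continuous if and only if
$b\fS=\set{0}$ \cite[Lemma 1.3]{sinclair}. Hence $P=\theta^{-1}(N)$,
where
\[
N=\set{b\in B:\ b\,\theta(f)\fS=\set{0}}
\]
is a closed ideal of $B$. So $A/P$ embeds into the Banach algebra $B/N$,
and Theorem \ref{normable} gives $\card{A/P}=\fc$.

Suppose that $P$ is maximal. Then $P$ is closed and has codimension one.
Since $fP\subset\cont(\theta)$, Theorem \ref{bade_curtis} shows that the
map $g\mapsto\theta(fg)$ is continuous on $P$, and hence on $A$. Thus
$f\in\cont(\theta)$ and $P=A$, a contradiction.

(ii) Let $I=\bigcap\fP$. If $\fP$ is empty, take the zero homomorphism.
Otherwise, let $K=\Omega\cup\set{\infty}$. The family
$\set{P^\flat:\ P\in\fP}$ is relatively compact, and so it has finitely
many support points $p_1,\ldots,p_n$. Let $\fP_i$ consist of its members
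that are supported at $p_i$.

By Corollary \ref{one_point}, there is a homomorphism from $M_{p_i}$
into a radical Banach algebra $R_i$ with kernel $\bigcap\fP_i$. Adjoin
an identity to $R_i$, and extend this map to a unital homomorphism
$\theta_i$ on $\C(K)$. Its kernel is still $\bigcap\fP_i$. Let $\theta$
be the restriction to $A$ of $(\theta_1,\ldots,\theta_n)$. Then
$I=\ker\theta\subset\cont(\theta)$.

Conversely, let $f\in\cont(\theta)$ and $P\in\fP$, say with
$P^\flat\in\fP_i$. The map $g\mapsto\theta_i(fg)$ is continuous on $A$.
By (P1), it annihilates the functions in $A$ that vanish near $p_i$, and
these are dense in $A\cap M_{p_i}$. Hence $f(A\cap M_{p_i})\subset P$.
Since $P$ is proper and non-maximal, it does not contain
$A\cap M_{p_i}$, and so $f\in P$. Thus $\cont(\theta)=I$.
\end{proof}

\begin{theorem}
\label{main_radical}
Let $\Omega$ be a locally compact space.
\begin{enumerate}
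\item The kernel of each radical homomorphism from $\C_0(\Omega)$ is the
intersection of a relatively compact family $\fP$ of non-modular prime
ideals such that
\[
\card{\C_0(\Omega)/P}=\fc\qquad(P\in\fP).
\]
\item \CH Conversely, the intersection of any such family is the kernel
of a radical homomorphism from $\C_0(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\theta$ be radical. Then $\ker\theta=\cont(\theta)$, by Theorem
\ref{bade_curtis}. In the proof of Theorem \ref{main_continuity}(i), the
algebras $B$ and $B/N$ are now radical. So $\C_0(\Omega)/P$, which
embeds into $B/N$, has no identity. Thus each $P\in\fP$ is non-modular.

(ii) The case of the empty family is trivial. Otherwise, $P^\flat=P$ is
supported at $\infty$ for each $P\in\fP$, and we apply Corollary
\ref{one_point} with $K=\Omega\cup\set{\infty}$ and $p=\infty$.
\end{proof}

\begin{remark}
The word ``non-maximal'' cannot be omitted from Theorem
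\ref{main_continuity}(ii), and it should also be understood in
\cite[Theorem 6.7(ii)]{pham2010}. Indeed, a homomorphism that is
continuous on a maximal ideal is continuous, so a maximal ideal is never
a continuity ideal.
\end{remark}

\section{Consequences and examples}
\label{consequences}

First we determine the kernels of all homomorphisms into Banach
algebras. These are the ideals with normable quotient.

\begin{corollary}
\label{kernels}
\CH Let $I$ be an ideal in $\C_0(\Omega)$. Then $\C_0(\Omega)/I$ is
normable if and only if $I=J\cap\bigcap\fP$, where $J$ is a closed ideal
and $\fP$ is a relatively compact family of non-maximal prime ideals
with $\card{\C_0(\Omega)/P}=\fc$ $(P\in\fP)$. In particular, for a prime
ideal $P$, the algebra $\C_0(\Omega)/P$ is normable if and only if it
has cardinality $\fc$.
\end{corollary}

\begin{proof}
Suppose that $I=\ker\theta$ for a homomorphism $\theta$ into a Banach
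algebra, and take $\mu$ from Theorem \ref{bade_curtis}. Since
$\ker\theta\subset\cont(\theta)$, we have $I=\ker\mu\cap\cont(\theta)$,
and Theorem \ref{main_continuity}(i) applies. For the converse, take the
direct sum of the quotient map onto $\C_0(\Omega)/J$ and the
homomorphism given by Theorem \ref{main_continuity}(ii). The last
assertion follows from the first and Theorem \ref{normable}, since
maximal ideals are closed.
\end{proof}

The cardinality condition is automatic when $\Omega$ is separable, for
then $\card{\C_0(\Omega)}\le\fc$. This gives the following statement,
which applies for example to $\Omega=\RR$.

\begin{corollary}
\CH Let $\Omega$ be a separable locally compact space. The continuity
ideals of homomorphisms from $\C_0(\Omega)$ are exactly the
intersections of relatively compact families of non-maximal prime
ideals. The kernels of radical homomorphisms are exactly the
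intersections of relatively compact families of non-modular prime
ideals.\qed
\end{corollary}

For general spaces the condition is a real restriction. Let $S$ be a
discrete space of cardinality $\fc$, and let $\mathcal{U}$ be a regular
ultrafilter on $S$. The bounded functions that vanish on a member of
$\mathcal{U}$ form a prime ideal in $\C(\beta S)$ whose quotient has
cardinality $2^{\fc}$. By Theorem \ref{normable}, this quotient is not
normable, and so the ideal is neither a kernel nor a continuity ideal.

Finally, Corollary \ref{valuation} applies to the algebras of finite
elements of ordered fields considered in \cite{daleswoodin1996}. If an
ordered field contains $\RR$, then the complexification of its algebra
of finite elements is a valuation algebra. Hence this algebra of finite
elements is not normable when the field has cardinality greater than
$\fc$.

\begin{remark}
Our characterizations put no bound on the size of the family $\fP$. We
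do not know whether a continuity ideal $I$ can have
$\card{\C_0(\Omega)/I}>\fc$. Under CH, Theorem \ref{main_continuity}
reduces this to a question about prime ideals alone.
\end{remark}

\end{document}
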